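# Riesz bases of exponentials on multi-tiles with one unbounded layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set that tiles $\mathbb R^d$ at level $k$ by a lattice is a union of $k$ fundamental domains. Kolountzakis proved that it has a Riesz basis of exponentials if all $k$ are bounded. We prove that it is enough for $k-1$ of them to be bounded, with no condition on the last one. This is sharp: if only $k-2$ are bounded, there may be no Riesz basis of exponentials of any kind. We also show that bounded multi-tiles of a fixed level $k\ge2$ have no uniform Riesz bounds.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. A measurable set $\Omega\subset\mathbb R^d$ is a *$k$-tile* for a lattice $\Lambda$ if $\sum_{n\in\Lambda}1_\Omega(x+n)=k$ almost everywhere. A set $\Gamma\subset\mathbb R^d$ is a *Riesz spectrum* for $\Omega$, with bounds $0<\alpha\le\beta$, if the functions $e(\lambda\cdot y)$, $\lambda\in\Gamma$, are complete in $L^2(\Omega)$ and
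$$
\alpha\sum|c_\lambda|^2\le\int_\Omega\Big|\sum c_\lambda e(\lambda\cdot y)\Big|^2dy\le\beta\sum|c_\lambda|^2
$$
for all finite sums. It is *structured* if it is a union of $k$ cosets of the dual lattice $\Lambda^*$.

### Previous results

Every $1$-tile has the orthogonal spectrum $\Lambda^*$ (Fuglede [6]). Grepstad and Lev [7] proved that bounded $k$-tiles with boundary of measure zero have Riesz spectra. Kolountzakis [8] proved that every bounded $k$-tile has a structured Riesz spectrum. He asked whether boundedness is needed, and noted that his proof gives no uniform bounds.

Agora, Antezana and Cabrelli [1] found an unbounded $2$-tile with no structured spectrum. Their example is essentially
$$
\Omega_*=[0,1)\cup\bigcup_{n\ge1}\big([2^{-n},2^{1-n})+n\big).
$$
Cabrelli and Carbajal [4] gave an arithmetic condition under which an unbounded $k$-tile has a structured spectrum. Cabrelli, Hare and Molter [5] characterized the $k$-tiles that have one. Agora, Antezana and Carbajal [2] recently gave another characterization.

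These results on unbounded sets concern only structured spectra. To my knowledge it has remained open whether every $k$-tile has some Riesz spectrum, and even whether $\Omega_*$ has one. Sets known to have no Riesz spectrum include the example of Kozma, Nitzan and Olevskii [9], balls and triangles (Ortega-Cerdà [13], Wan [14]), and Lee's unions of intervals [10]. These are bounded, so they are not lattice multi-tiles.

### New results

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be a $k$-tile for a lattice $\Lambda$. If $\Omega$ contains a bounded $(k-1)$-tile for $\Lambda$, then $\Omega$ has a Riesz spectrum. The spectrum can be taken of the form*
$$
\{m+\omega_{m,p}:\ m\in\Lambda^*,\ 0\le p<k\},
$$
*with $\omega_{m,0}=0$ and $\sup|\omega_{m,p}|$ as small as we wish.*

Equivalently, the hypothesis says that after a bounded part of $\Omega$ is removed, the $\Lambda$-translates of the rest are disjoint up to null sets. No decay, regularity or arithmetic condition is imposed. Theorem 1 covers all bounded $k$-tiles, and also sets such as $\Omega_*$ that fail the conditions of [2, 4, 5]. Unlike in [8], the spectrum depends on $\Omega$.

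A linear change of variables reduces everything to $\Lambda=\mathbb Z^d$, which we assume from now on.

**Theorem 2.** *Let $d\ge1$ and $k\ge2$.*

*(a) There is a $k$-tile $\Omega\subset\mathbb R^d$ that contains a bounded $(k-2)$-tile and has no Riesz spectrum. It can be taken to be a locally finite union of cubes with $\int_\Omega\Phi(|y|)\,dy<\infty$, for any prescribed increasing function $\Phi:[0,\infty)\to[0,\infty)$.*

*(b) In the complete metric space of all $k$-tiles modulo null sets, with distance $|\Omega\triangle\Omega'|$, those that have a Riesz spectrum form a meagre set.*

Thus $k-1$ is optimal in Theorem 1, and Kolountzakis' question has a negative answer even if arbitrary frequencies are allowed.

**Theorem 3.** *Let $k,L\ge2$. There is a $k$-tile, contained in a union of $L+k-2$ unit lattice cubes, for which every Riesz spectrum has $\beta/\alpha\ge L-1$.*

### Methods

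For Theorem 1 we start, as in [8], from a structured system. It is described by Vandermonde matrices, which are nearly singular over a small set. We change a sparse set of frequencies so that, on average, one node of the Vandermonde matrix moves off the real axis. The Marcus–Spielman–Srivastava theorem [11] gives a choice that is close to this average in operator norm. Repeated halving based on [11] was used by Nitzan, Olevskii and Ulanovskii [12] to build frames on unbounded sets. The version with binary selectors, and its use to obtain separated sets, follow Bownik [3].

For Theorems 2 and 3 we use Ortega-Cerdà's stationary method [13], in the discrete form with one-sided limits used by Lee [10]. Their obstruction, a pair of strictly nested subspaces, cannot occur for a bounded multi-tile. We use ergodicity to reach a two-dimensional quotient, and then a packing argument.

## 2. Preliminaries

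We use the maximum norm $|\cdot|$ on $\mathbb R^d$ and identify $\mathbb T^d$ with $[0,1)^d$. Put
$$
\hat f(\lambda)=\int_{\mathbb R^d} f(y)e(\lambda\cdot y)\,dy,\qquad \mathcal Fg(m)=\int_{\mathbb T^d}g(x)e(m\cdot x)\,dx\quad(m\in\mathbb Z^d).
$$
A function and the operator of multiplication by it are denoted by the same symbol. A family $\Gamma$ is a Riesz spectrum with bounds $\alpha,\beta$ exactly when the sampling operator $Tf=\hat f|_\Gamma$ maps $L^2(\Omega)$ onto $\ell^2(\Gamma)$ and $\alpha\le T^*T\le\beta$.

After changing a $k$-tile on a null set, we can write
$$
\Omega\cap(x+\mathbb Z^d)=\{y_1(x),\dots,y_k(x)\}
$$
with Borel maps $y_j:\mathbb T^d\to\mathbb R^d$; see [8, Lemma 1]. Setting $f_j=f\circ y_j$ identifies $L^2(\Omega)$ with $\mathcal H=L^2(\mathbb T^d;\mathbb C^k)$, and
$$
\hat f(m+w)=\sum_{j=1}^k\mathcal F\big(e(w\cdot y_j)f_j\big)(m).\tag{1}
$$

Suppose that $y:\mathbb T^d\to\mathbb R^d$ is measurable and that $|y|\le R$ wherever $g\ne0$. Expand $e(w\cdot y)=\sum_\sigma(2\pi iw)^\sigma y^\sigma/\sigma!$ over multi-indices $\sigma$. Minkowski's inequality and Parseval's identity give
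$$
\Big(\sum_m\sup_{|w|\le\rho}\big|\mathcal F\big((e(w\cdot y)-1)g\big)(m)\big|^2\Big)^{1/2}\le\big(\exp(2\pi d\rho R)-1\big)\|g\|_2.\tag{2}
$$
By splitting into unit cubes, we also get
$$
\sum_m\sup_{|w|\le1}|\hat f(m+w)|^2\le C_R\|f\|_2^2\qquad\text{if }\operatorname{supp}f\subset[-R,R]^d.\tag{3}
$$

## 3. A selection lemma

We use [11, Theorem 1.4] in the following rescaled form.

> Let $g_1,\dots,g_n$ be independent, finitely supported random vectors in a finite-dimensional complex Hilbert space. If $\sum\mathbb E\,g_ig_i^*=\beta I$ and $\mathbb E\|g_i\|^2\le\gamma$, then $\|\sum g_ig_i^*\|\le(\sqrt\beta+\sqrt\gamma)^2$ with positive probability.

The *frame operator* of a family $(v_i)$ is $\sum v_iv_i^*$.

**Lemma 4.** *Let $(v_i,v_i')$ be countably many pairs of vectors in a Hilbert space, all of squared norm at most $\gamma$. Suppose $S=\sum(v_iv_i^*+v_i'v_i'^*)\le\beta$. Then one can choose $u_i\in\{v_i,v_i'\}$ so that*
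$$
\Big\|2\sum u_iu_i^*-S\Big\|\le4\sqrt{2\beta\gamma}+4\gamma .
$$

*Proof.* First suppose there are finitely many pairs, and work in their span. Let $g_i$ be $(v_i,v_i')$ or $(v_i',v_i)$, independently and with equal probabilities. Then $\|g_i\|^2\le2\gamma$ and $S':=\sum\mathbb E\,g_ig_i^*\le\beta$. Add finitely many deterministic vectors of squared norm at most $2\gamma$ with frame operator $\beta-S'$. The quoted theorem gives an outcome with
$$
\sum g_ig_i^*-S'\le2\sqrt{2\beta\gamma}+2\gamma .
$$
Let $u_i$ be the first component of $g_i$. The two diagonal blocks of the left side are $\pm(\sum u_iu_i^*-S/2)$, which proves the claim.

In general, apply this to the first $n$ pairs and pass to a subsequence along which each choice stabilizes. The quadratic forms converge, because their terms are dominated by those of the series for $S$. ∎

**Lemma 5.** *Let $\nu$ be a Borel probability measure on a compact metric space $\mathcal W$. Let $N\in\mathbb N$, $0<\kappa\le1/30$, and $\varepsilon=2^{-\ell}$ with an integer $\ell\ge2(2N+1)^d$. Let $\phi_1,\dots,\phi_n$ be Borel functions on $\mathcal W\times\mathbb T^d$, continuous in the first variable, with*
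$$
|\phi_i(w,x)|\le\psi(x)\le1,\qquad\int\psi^2\le\kappa^2\varepsilon .
$$
*Assume that $\sum_m\sup_w|\mathcal F(\phi_i(w,\cdot)g)(m)|^2<\infty$ for every $i$ and every $g$ in a dense subspace $\mathcal D$ of $L^2(\mathbb T^d)$.*

*Then there are a set $Q\subset\mathbb Z^d$, whose distinct points are more than $N$ apart, and points $w_m\in\mathcal W$, such that the operators*
$$
T_i:L^2(\mathbb T^d)\to\ell^2(Q),\qquad T_ig(m)=\mathcal F(\phi_i(w_m,\cdot)g)(m),
$$
*are bounded and satisfy*
$$
\Big\|T_i^*T_j-\varepsilon\int\overline{\phi_i(w,\cdot)}\,\phi_j(w,\cdot)\,d\nu(w)\Big\|\le30n\kappa\varepsilon\qquad(1\le i,j\le n).
$$

*Proof.* Define $v_m(w)\in L^2(\mathbb T^d)^n$ by
$$
\langle g,v_m(w)\rangle=n^{-1/2}\sum_i\mathcal F(\phi_i(w,\cdot)g_i)(m).
$$
Then $\|v_m(w)\|^2\le\kappa^2\varepsilon$. By Parseval's identity, the frame operator $S(w)$ of $(v_m(w))_m$ is multiplication by the matrix $n^{-1}(\overline{\phi_i}\phi_j)$. In particular $S(w)\le1$.

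Choose probability measures $\nu_r$ converging weakly to $\nu$, where $\nu_r$ is uniform on a list of $2^r$ points, with repetitions allowed. Fix $r$. Start with all the vectors $2^{-r/2}v_m(w)$, with $m\in\mathbb Z^d$ and $w$ in the list. Their frame operator is $\int S\,d\nu_r$. Apply Lemma 4 a total of $r+\ell$ times, each time multiplying the surviving vectors by $\sqrt2$.

In the first $r$ steps, pair vectors with the same $m$. This leaves exactly one vector for each $m$.

For $h\in\mathbb Z^d\setminus\{0\}$, the edges $\{m,m+h\}$ form a union of two matchings. So at most $\ell$ matchings cover all pairs of distinct points at distance at most $N$. Use one matching in each of the last $\ell$ steps, adding empty matchings if necessary. In such a step, pair two survivors if they are matched, and pair every other survivor with a dummy zero vector. Distinct points of the final set $Q$ of surviving indices are then more than $N$ apart.

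Before the $j$-th step from the end, the squared norms are at most $2^{-j}\kappa^2$. As long as the frame operator is at most $2$, that step changes it by at most $12\kappa2^{-j/2}$ in norm. These errors sum to less than $30\kappa\le1$. So the bound $2$ persists by induction, and
$$
\Big\|\varepsilon^{-1}\sum_{m\in Q}v_m(w_m)v_m(w_m)^*-\int S\,d\nu_r\Big\|\le30\kappa .
$$

Let $r\to\infty$ along a subsequence on which $1_Q(m)$ and $w_m$ converge for every $m$. The quadratic forms converge on $\mathcal D^n$, by dominated convergence and the weak convergence of $\nu_r$. Hence the estimate holds on $\mathcal D^n$ with $\nu$ in place of $\nu_r$. It extends to the whole space by Fatou's lemma and density. Now take the $(i,j)$ block. ∎

## 4. Proof of Theorem 1

The case $k=1$ follows from (1). Let $k\ge2$, and number the maps so that $y_1,\dots,y_{k-1}$ are bounded.

### Step 1. A direction with integrable small divisors

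There is $\theta\in[0,1]^d$ such that $\theta\cdot n\ne0$ for all $n\in\mathbb Z^d\setminus\{0\}$ and
$$
\sum_{j<k}\int_{\mathbb T^d}\frac{dx}{|\theta\cdot(y_k(x)-y_j(x))|}<\infty.\tag{4}
$$
Indeed, the left side equals $\sum_{n\ne0}\mu_n/|\theta\cdot n|$, where $\mu_n\ge0$ and $\sum\mu_n=k-1$. Choose $\theta$ uniformly at random. The density of $\theta\cdot n$ is at most $1/|n|$, so
$$
\mathbb P\big(|\theta\cdot n|<|n|^{-d}\big)\le2|n|^{-d-1},\qquad
\mathbb E\,\frac{1_{\{|\theta\cdot n|\ge|n|^{-d}\}}}{|\theta\cdot n|}\le1+\frac{2d\log|n|}{|n|}\le1+d .
$$
Almost surely no $\theta\cdot n$ vanishes. By Borel–Cantelli, almost surely only finitely many $n$ have $|\theta\cdot n|<|n|^{-d}$. The sum over the remaining $n$ has finite expectation. This proves (4).

Fix such a $\theta$ and put $t_j(x)=\theta\cdot y_j(x)$. The numbers $t_1,\dots,t_{k-1}$ are bounded uniformly in $x$. They are also uniformly separated, because their differences take only finitely many values, all nonzero.

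### Step 2. Vandermonde matrices

Put
$$
\zeta_\delta(t)=\frac{e(\delta t)-1}{2\pi i\delta}\quad(\delta>0),\qquad\zeta_0(t)=t,\qquad c_\delta(t)=\big(\zeta_\delta(t)^p\big)_{p=0}^{k-1}\in\mathbb C^k .
$$
For $\delta>0$ there is an invertible triangular matrix $D_\delta$ with
$$
c_\delta(t)=D_\delta\big(e(p\delta t)\big)_{p=0}^{k-1}.
$$
We have $|\zeta_\delta(t)|\le|t|$, and $c_\delta\to c_0$ in $C^1$ on bounded intervals as $\delta\to0$. Define
$$
V_\delta(x)=\big[c_\delta(t_1),\dots,c_\delta(t_k)\big],\qquad G_\delta(x)=1+\max_{j<k}\frac1{|\zeta_\delta(t_k)-\zeta_\delta(t_j)|}\in[1,\infty].
$$
For each $\delta>0$ the function $V_\delta$ is bounded. By (4), $G_0\in L^1$. On each set $\{|y_k|\le R\}$ the function $G_0$ is bounded, and $G_\delta\to G_0$ and $V_\delta^{-1}\to V_0^{-1}$ uniformly as $\delta\to0$.

Write $z_j=\zeta_\delta(t_j)$. Row $j$ of $V_\delta^{-1}$ is the coefficient vector of the Lagrange polynomial $\prod_{l\ne j}(z-z_l)/(z_j-z_l)$. For some $\delta_0>0$, the nodes $z_1,\dots,z_{k-1}$ are bounded and separated, uniformly in $x$ and in $0\le\delta\le\delta_0$. Hence the rows with $j<k$ have norm at most $CG_\delta$, and row $k$ has norm at most $CG_\delta(1+|z_k|)^{1-k}$. It follows that
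$$
\|V_\delta^{-1}\|\le CG_\delta\quad(0\le\delta\le\delta_0,\ G_\delta<\infty),\qquad\|V_\eta V_0^{-1}\|\le CG_0\quad(\eta>0),\tag{5}
$$
with $C$ independent of $x,\delta,\eta$. By dominated convergence, the constant matrices
$$
H_\eta=\int_{\mathbb T^d}V_\eta V_0^{-1}\,dx
$$
tend to the identity as $\eta\to0$.

Let $W_\eta(x)$ be $V_\eta(x)$ with its last column replaced by
$$
D_\eta\Big(\big(1-\tfrac pk\big)e(p\eta t_k)\Big)_{p=0}^{k-1}=c_\eta(t_k)+\frac{i}{2\pi k\eta}\,c_\eta'(t_k).\tag{6}
$$

**Lemma 6.** *For every sufficiently small $\eta>0$ there are $\varepsilon_1,C>0$ with the following property. If $0<\varepsilon,\delta\le\varepsilon_1$, $\eta/\delta\in\mathbb N$ and $G_\delta(x)\ge1/\varepsilon_1$, then*
$$
\big\|\big(V_\delta(x)+\varepsilon H_\eta^{-1}W_\eta(x)\big)^{-1}\big\|\le C/\varepsilon .
$$

*Proof.* Take $\varepsilon_1\le1/4$. We have
$$
|\zeta_\delta(t)-\zeta_\delta(t')|\ge\tfrac2\pi\operatorname{dist}(t-t',\delta^{-1}\mathbb Z).
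$$
So there are $j<k$ and a real number $s$ with $|s|\le\pi\varepsilon_1$ and $t_k\equiv t_j+s\pmod{1/\delta}$. Both $c_\delta$ and $c_\eta$ have period $1/\delta$, so we may replace $t_k$ by $t_j+s$.

Put $b=c_\delta+\varepsilon H_\eta^{-1}c_\eta$ and $\varepsilon'=\varepsilon/(2\pi k\eta)$. The columns of our matrix are
$$
b(t_1),\ \dots,\ b(t_{k-1}),\quad b(t_j+s)+i\varepsilon'H_\eta^{-1}c_\eta'(t_j+s).
$$
Subtract column $j$ from the last column and divide the result by $s+i\varepsilon'$. The last column becomes
$$
\frac{s}{s+i\varepsilon'}\int_0^1b'(t_j+us)\,du+\frac{i\varepsilon'}{s+i\varepsilon'}\,H_\eta^{-1}c_\eta'(t_j+s).
$$
The two scalar coefficients sum to $1$. Since $s$ is real, both have modulus at most $1$. By taking first $\eta$ and then $\varepsilon_1$ small, we therefore make the new matrix uniformly as close as we wish to
$$
\big[c_0(t_1),\dots,c_0(t_{k-1}),c_0'(t_j)\big].
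$$
This confluent Vandermonde matrix is invertible. Its inverse is uniformly bounded, because $t_1,\dots,t_{k-1}$ are bounded and separated. Undoing the column operation costs a factor at most $C(1+1/\varepsilon')$. ∎

Fix such an $\eta$ and the corresponding $\varepsilon_1$, and write $H=H_\eta$. From now on, constants $C$ may depend on $\Omega,\theta,\eta$, but not on the parameters chosen below.

### Step 3. Choice of the frequencies

Let $0<\kappa\le1/30$ be small; how small will depend only on these constants. Make the following choices in order.

**(i)** Choose $R\ge\max_{j<k}\sup|y_j|$ so that $X=\{|y_k|\le R\}$ satisfies $\int_{X^c}G_0<\kappa^3/2$. The matrix function $h=1_XV_\eta V_0^{-1}$ is bounded. Choose a matrix trigonometric polynomial $h_0$, for instance a Fejér mean of $h$, such that $\int h_0=\int h$ and the bounded function
$$
r(x)=\|h(x)-h_0(x)\|
$$
satisfies $\int r<\kappa^3/2$. Choose $N$ so that the frequencies of $h_0$ lie in $[-N,N]^d$.

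**(ii)** Choose $\rho>0$ with
$$
\big(\exp(2\pi d\rho R)-1\big)\sup_XG_0\le\kappa .
$$
Let $\chi$ be the Fourier transform of the uniform probability measure on $[-\rho,\rho]^d$. Then $|\chi(y)-1|\le\kappa$ for $|y|\le R$. Choose $R'\ge R$ so that $|\chi(y)|\le\kappa$ for $|y|>R'$.

Let $\nu$ be the law of $w=(w_0,\dots,w_{k-1})\in([-\rho,\rho]^d)^k$, where the $w_p$ are independent, and $w_p$ is $0$ with probability $1-p/k$ and uniform on $[-\rho,\rho]^d$ otherwise.

**(iii)** Choose $\varepsilon=2^{-\ell}\le\kappa\varepsilon_1$, with $\ell\ge2(2N+1)^d$, so that $\kappa/\varepsilon$ exceeds both $\sup r$ and $\sup_{\{|y_k|\le R'\}}G_0$.

**(iv)** Choose $\delta\le\min(\delta_0,\varepsilon_1)$, with $\eta/\delta\in\mathbb N$, so small that
$$
J:=\{G_\delta>\kappa/\varepsilon\}\subset\{|y_k|>R'\},\qquad\sup_X\|V_\delta^{-1}-V_0^{-1}\|\le\kappa,
$$
$$
\int_{X^c}\min(G_\delta,\kappa/\varepsilon)<\kappa^3/2 .
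$$
The first two conditions can be met by the uniform convergence noted in Step 2, and the third by bounded convergence.

Define $\psi\ge0$ by
$$
\psi^2=\frac\varepsilon\kappa\max\Big(r,\ 1_{X^c}\min(G_\delta,\kappa/\varepsilon)\Big).
$$
Then $\psi\le1$, $\psi=1$ on $J$, and $\int\psi^2\le\kappa^2\varepsilon$. Apply Lemma 5 to the $k^2+1$ functions
$$
\psi(x)\qquad\text{and}\qquad\psi(x)\,e\big((p\eta\theta+w_p)\cdot y_j(x)\big)\quad(0\le p<k,\ 1\le j\le k).
$$
By (2), we may take for $\mathcal D$ the functions supported in sets on which $y_k$ is bounded. We obtain a set $Q$ and points $w_m=(w_{m,p})_p$ in $\mathcal W=\operatorname{supp}\nu$. Our frequencies are
$$
m+p\delta\theta\quad(m\in\mathbb Z^d\setminus Q),\qquad m+p\eta\theta+w_{m,p}\quad(m\in Q),\qquad0\le p<k.\tag{7}
$$
They have the form stated in Theorem 1, because $w_{m,0}=0$, $\delta\le\eta$, and $\eta,\rho$ can be taken arbitrarily small.

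### Step 4. Two invertible operators

Define $A,B:\mathcal H\to\ell^2(Q;\mathbb C^k)$ by
$$
Af=(\mathcal Ff)|_Q,\qquad Bf(m)=D_\eta\big(\hat f(m+p\eta\theta+w_{m,p})\big)_{p=0}^{k-1}.
$$
Clearly $\|A\|\le1$. By (1) and (2),
$$
\|(B-AV_\eta)1_X\|\le C\big(\exp(2\pi d\rho R)-1\big).\tag{8}
$$
Lemma 5 gives
$$
\|A\psi\|^2+\|B\psi\|^2\le C\varepsilon,\qquad\|(A\psi)^*(B\psi)-\varepsilon\psi^2\widetilde W\|\le C\kappa\varepsilon,\tag{9}
$$
where
$$
\widetilde W=D_\eta\Big(e(p\eta t_j)\big(1-\tfrac pk+\tfrac pk\chi(y_j)\big)\Big)_{p,j}.
$$
Since $\psi^2\ge\varepsilon/\kappa$ on $X^c$, (8) and (9) show that $B$ is bounded.

On $J$ we have $|\chi(y_k)|\le\kappa$, and $|\chi(y_j)-1|\le\kappa$ for $j<k$. So $\|\widetilde W-W_\eta\|\le C\kappa$ on $J$, by (6). Therefore
$$
\|A1_J\|^2+\|B1_J\|^2\le C\varepsilon,\qquad\|1_JA^*B1_J-\varepsilon1_JW_\eta\|\le C\kappa\varepsilon.\tag{10}
$$

Consider the bounded operator
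$$
\Pi=B\,1_{J^c}V_\delta^{-1}A^*\quad\text{on }\ell^2(Q;\mathbb C^k).
$$
We claim that
$$
\|\Pi-H\|\le C\kappa.\tag{11}
$$
Note that $X\subset J^c$, and put $Y=J^c\setminus X$. Then
$$
\begin{aligned}
\Pi={}&B1_YV_\delta^{-1}A^*+A(h-h_0)A^*\\
&+(B-AV_\eta)1_XV_\delta^{-1}A^*+A1_XV_\eta(V_\delta^{-1}-V_0^{-1})A^*+Ah_0A^* .
\end{aligned}
$$

By (5) and the definition of $\psi$, both $1_YV_\delta^{-1}$ and $h-h_0$ have pointwise norm at most $C\kappa\psi^2/\varepsilon$. Each can thus be written as $\psi q\psi$ with $\|q\|_\infty\le C\kappa/\varepsilon$. By (9), the first two terms have norm at most $C\kappa$.

The third term has norm at most $C\kappa$ by (8), (5), (ii) and (iv). The fourth has norm at most $C\kappa$ by (iv).

Distinct points of $Q$ are more than $N$ apart, so the last term is multiplication by the constant matrix $\int h_0=\int h$. By (5), this matrix differs from $H$ by at most $C\int_{X^c}G_0\le C\kappa$. This proves (11).

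For small $\kappa$ it follows that $\Pi$ is invertible and $\|\Pi^{-1}-H^{-1}\|\le C\kappa$. Now define
$$
\Sigma=V_\delta+1_JA^*\Pi^{-1}B1_J\quad\text{on }L^2(J;\mathbb C^k).
$$
The constant matrix $H^{-1}$ commutes with $A^*$, so (10) gives
$$
\big\|\Sigma-(V_\delta+\varepsilon H^{-1}W_\eta)\big\|\le C\kappa\varepsilon .
$$
On $J$ we have $G_\delta>\kappa/\varepsilon\ge1/\varepsilon_1$. By Lemma 6, the multiplication operator in parentheses has an inverse of norm at most $C/\varepsilon$. Hence $\Sigma$ is invertible if $\kappa$ is small enough. (If $J$ is null, this is trivial.)

### Step 5. Conclusion

Define the bounded operator
$$
Tf=\big((\mathcal FV_\delta f)|_{\mathbb Z^d\setminus Q},\ Bf\big).
$$
By (1), $T$ is the sampling operator of the frequencies (7), with each block of $k$ samples multiplied by $D_\delta$ or $D_\eta$. It remains to show that $T$ is a bijection from $\mathcal H$ onto $\ell^2(\mathbb Z^d;\mathbb C^k)$.

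Given square-summable data $(u,b)$, extend $u$ by zero on $Q$ and put $g=\mathcal F^{-1}u$. Then $Tf=(u,b)$ if and only if
$$
V_\delta f=g+A^*c,\qquad Bf=b
$$
for some $c\in\ell^2(Q;\mathbb C^k)$. Put $b'=b-B1_{J^c}V_\delta^{-1}g$. Eliminating first $1_{J^c}f$ and then $c$, we see that this system is equivalent to
$$
\begin{aligned}
\Sigma(1_Jf)&=1_J(g+A^*\Pi^{-1}b'),\\
c&=\Pi^{-1}(b'-B1_Jf),\\
1_{J^c}f&=1_{J^c}V_\delta^{-1}(g+A^*c).
\end{aligned}
$$
Since $\Sigma$ is invertible and $V_\delta^{-1}$ is bounded on $J^c$, there is exactly one solution. So $T$ is an isomorphism, and (7) is a Riesz spectrum for $\Omega$. ∎

## 5. A lower bound for Riesz constants

Let $k\ge2$, and fix a set $F=\{n_1,\dots,n_{k-2}\}$ of $k-2$ points of $\mathbb Z^d$. We write $t\to0^+$ when $t\to0$ in $\mathbb R^d$ with all coordinates nonnegative.

**Proposition 7.** *Let $\Omega$ be a $k$-tile described by bounded Borel maps $y_1,\dots,y_k$. Let $P\subset\mathbb Z^d\setminus F$ be finite, with $\#P\ge2$. Assume the following.*

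*(a) For every $s\in\mathbb T^d\setminus\{0\}$ and every $j$, we have $y_j(s+t)\to y_j(s)$ as $t\to0^+$.*

*(b) For all distinct $a,b\in P$, every cube $[0,\ell)^d$ with $0<\ell<1$ contains a set of positive measure on which*
$$
(y_1(t)-t,\dots,y_k(t)-t)=(n_1,\dots,n_{k-2},a,b).
$$

*Then every Riesz spectrum for $\Omega$ has $\beta/\alpha\ge\#P-1$.*

*Proof.* **A compact space of spectra.** Let $\Gamma$ be a Riesz spectrum with bounds $\alpha,\beta$. The lower bound forces $\Gamma$ to be separated. So for some $M$ it has at most $M$ points in each cube $m+[0,1)^d$.

Let $Z=([0,1]^d\sqcup\{*\})^M$, where the isolated point $*$ marks an empty slot. A point $\xi\in Z^{\mathbb Z^d}$ encodes the frequencies $m+\xi_m^l$ with $\xi_m^l\ne*$. For $z\in Z$ and $y\in\mathbb R^d$, let $u(z,y)\in\mathbb C^M$ have entries $e(z^l\cdot y)$ in the occupied slots and $0$ in the others. Let $O(z)$ be the coordinate projection onto the occupied slots.

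Write the Taylor series of $u$ as $u(z,y)=\sum_\sigma u_\sigma(z)y^\sigma$. By (1), the sampling operator $T_\xi:\mathcal H\to\ell^2(\mathbb Z^d;\mathbb C^M)$ of $\xi$ is
$$
T_\xi f(m)=\sum_{j,\sigma}u_\sigma(\xi_m)\,\mathcal F(y_j^\sigma f_j)(m).
$$
Since the $y_j$ are bounded, this series and its analogues below converge uniformly in operator norm. Put $O_\xi=\bigoplus_mO(\xi_m)$.

For an operator $T$ and an orthogonal projection $O$, consider the conditions
$$
\alpha\le T^*T\le\beta,\qquad\alpha O\le TT^*\le\beta O.\tag{12}
$$
They say that $T$ is an isomorphism onto the range of $O$, with bounds $\alpha,\beta$.

Let $\Xi$ be the set of $\xi$ for which $(T_\xi,O_\xi)$ satisfies (12). It contains a code for $\Gamma$. It is invariant under the shifts $(\tau^n\xi)_m=\xi_{m+n}$. It is closed, because $T_\xi$, $T_\xi^*$ and $O_\xi$ are uniformly bounded and strongly continuous in $\xi$. Thus $\Xi$ is a nonempty compact metrizable $\mathbb Z^d$-space, and it carries an ergodic invariant probability measure $\mu$.

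**Stationary operators.** On $L^2(\mu)$ let $U^n\varphi=\varphi\circ\tau^n$. By the spectral theorem, $U^n=\int_{\mathbb T^d}e(n\cdot s)\,dE(s)$. By ergodicity, $E(\{0\})$ is the projection onto the constants. For a bounded Borel function $q$ on $\mathbb T^d$, put
$$
q[t]=\int q(t+s)\,dE(s).
$$

Consider the unitary map
$$
\mathcal U:\ell^2(\mathbb Z^d;L^2(\mu))\to L^2(\mathbb T^d;L^2(\mu)),\qquad\mathcal Ug(t)=\sum_me(-m\cdot t)\,U^{-m}g(m).
$$
It turns multiplication by a function of $\xi_m$ into multiplication by the same function of $\xi_0$. It turns $\mathcal Fq\mathcal F^{-1}$, acting in the variable $m$, into the operator that acts at $t$ as $q[t]$. Indeed, for $q(x)=e(n\cdot x)$ this says that $g(m)\mapsto g(m+n)$ becomes $e(n\cdot t)U^n$, which is immediate. The general case follows because the assertion is preserved by linear combinations and bounded pointwise limits.

The operators $T_\xi\mathcal F^{-1}$, $\xi\in\Xi$, together define one operator from $\ell^2(\mathbb Z^d;L^2(\mu))^k$ to $\ell^2(\mathbb Z^d;L^2(\mu))^M$. It satisfies (12), with the projection given by the $O_\xi$. After conjugation by $\mathcal U$, it acts at $t$ as
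$$
\widetilde T_t:L^2(\mu)^k\to L^2(\mu)^M,\qquad\widetilde T_t\varphi=\sum_{j,\sigma}u_\sigma(\xi_0)\,y_j^\sigma[t]\,\varphi_j .
$$
Since $L^2(\mu)$ is separable, $(\widetilde T_t,O(\xi_0))$ satisfies (12) for almost every $t$. Let $\mathcal K\subset L^2(\mu)^M$ be the range of multiplication by $O(\xi_0)$.

**A two-dimensional quotient.** Fix distinct $a,b\in P$. Choose a sequence $t\to0^+$ along which both (12) and the identity in (b) hold. Along it, $(y_j(t+s))_j$ tends to $(y_j(s))_j$ for $s\ne0$, and to $(n_1,\dots,n_{k-2},a,b)$ for $s=0$. By bounded convergence, $\widetilde T_t$ converges strongly to an operator $T^{ab}$, and $\widetilde T_t^*$ converges strongly to its adjoint. So $T^{ab}$ is an isomorphism onto $\mathcal K$ with bounds $\alpha,\beta$.

Let
$$
\mathcal N=\Big\{\varphi\in L^2(\mu)^k:\ \int\varphi_{k-1}\,d\mu=\int\varphi_k\,d\mu=0\Big\}.
$$
The limiting symbols depend on $(a,b)$ only at $s=0$, and only for $j=k-1,k$. Hence the restriction $T^{ab}|_{\mathcal N}$ is independent of $(a,b)$. Its range $\mathcal K_0$ is closed and has codimension two in $\mathcal K$.

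For constants $z_1,z_2$ we have
$$
T^{ab}(0,\dots,0,z_1,z_2)=z_1u(\xi_0,a)+z_2u(\xi_0,b),
$$
and $(0,\dots,0,z_1,z_2)$ is orthogonal to $\mathcal N$. Let $v_a$ be the class of $u(\xi_0,a)$ in the Hilbert space $\mathcal K/\mathcal K_0\cong\mathbb C^2$. For all distinct $a,b\in P$ we obtain
$$
\alpha(|z_1|^2+|z_2|^2)\le\|z_1v_a+z_2v_b\|^2\le\beta(|z_1|^2+|z_2|^2).
$$

**Packing.** The Gram matrix $\mathsf G$ of $v_a,v_b$ has its eigenvalues in $[\alpha,\beta]$. So the angle $\vartheta\in[0,\pi/2]$ between the complex lines through $v_a$ and $v_b$ satisfies
$$
\sin^2\vartheta=\frac{\det\mathsf G}{\mathsf G_{11}\mathsf G_{22}}\ge\frac{4\det\mathsf G}{(\operatorname{tr}\mathsf G)^2}\ge\frac{4\alpha\beta}{(\alpha+\beta)^2}.
$$
That is, $\vartheta\ge\vartheta_0:=\arccos\frac{\beta-\alpha}{\beta+\alpha}$.

The complex lines in $\mathbb C^2$ form a round $2$-sphere, on which lines at angle $\vartheta$ are at spherical distance $2\vartheta$. The open caps of radius $\vartheta_0$ around the lines $\mathbb Cv_a$, $a\in P$, are therefore disjoint. Each occupies the fraction $(1-\cos\vartheta_0)/2=\alpha/(\alpha+\beta)$ of the sphere. Hence $\#P\le1+\beta/\alpha$. ∎

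**Proof of Theorem 3.** The shells
$$
S_i=[0,2^{1-i})^d\setminus[0,2^{-i})^d,\qquad i\ge1,
$$
partition $[0,1)^d\setminus\{0\}$. For any sequence of pairs $a_i\ne b_i$ in $\mathbb Z^d\setminus F$, the set
$$
\Omega=\bigcup_{i\ge1}\Big(S_i+\big(F\cup\{a_i,b_i\}\big)\Big)\tag{13}
$$
is a $k$-tile.

Take $P\subset\mathbb Z^d\setminus F$ with $\#P=L$. Let $(a_i,b_i)$ run cyclically through the ordered pairs of distinct elements of $P$. Then (b) holds. So does (a), because $s\in S_i$ implies $s+t\in S_i$ for all small $t$ with nonnegative coordinates. Proposition 7 gives $\beta/\alpha\ge L-1$. ∎

## 6. Proof of Theorem 2

The indicator functions of $k$-tiles form a closed subset of $L^1(\mathbb R^d)$, so the space of $k$-tiles is complete. For $K\in\mathbb N$, let $\mathcal R_K$ be the set of $k$-tiles that have a Riesz spectrum with bounds $1/K$ and $K$. A $k$-tile has a Riesz spectrum exactly when it belongs to some $\mathcal R_K$. The next lemma is a standard weak-limit argument.

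**Lemma 8.** *Each $\mathcal R_K$ is closed.*

*Proof.* Suppose $|\Omega_i\triangle\Omega|\to0$, and let $\Gamma_i$ be a Riesz spectrum for $\Omega_i$ with bounds $1/K,K$. For distinct $\lambda,\lambda'\in\Gamma_i$, the lower bound gives
$$
2k-2\operatorname{Re}\widehat{1_{\Omega_i}}(\lambda-\lambda')\ge2/K .
$$
The functions $\widehat{1_{\Omega_i}}$ converge uniformly, so they are equicontinuous at $0$, where they equal $k$. Hence the $\Gamma_i$ have a common separation constant. Pass to a subsequence that converges locally to a separated set $\Gamma$. The two Riesz inequalities for finite sums pass to the limit.

To prove completeness, let $f\in L^2(\Omega)$ have bounded support, and put $g_i=f1_{\Omega_i}$. Then $g_i\to f$ in $L^2$, and
$$
\sum_{\lambda\in\Gamma_i}|\hat g_i(\lambda)|^2\ge\|g_i\|^2/K .
$$
By (3) and the common separation, replacing $g_i$ by $f$ changes the left side by $o(1)$. By (3) and dominated convergence, we conclude that $\sum_{\lambda\in\Gamma}|\hat f(\lambda)|^2\ge\|f\|^2/K$.

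The upper Riesz inequality makes the sampling operator of $\Gamma$ bounded on $L^2(\Omega)$. So this estimate extends to all $f\in L^2(\Omega)$, and completeness follows. ∎

**Proof of (a).** Choose pairwise disjoint sets $P_K\subset\mathbb Z^d\setminus F$ with $\#P_K=K^2+2$. We choose indices $1=i_1<i_2<\cdots$ inductively. The set $\Omega$ is given by (13), where for $i_K\le i<i_{K+1}$ the pair $(a_i,b_i)$ runs cyclically through the ordered pairs of distinct elements of $P_K$.

Suppose $i_1,\dots,i_K$ have been chosen. Let $\Omega^{(K)}$ be the bounded $k$-tile obtained by continuing the $K$-th cycle forever. By Proposition 7, all its Riesz spectra have $\beta/\alpha\ge K^2+1$. Thus $\Omega^{(K)}\notin\mathcal R_K$. By Lemma 8, some ball around $\Omega^{(K)}$ is disjoint from $\mathcal R_K$. Whatever the later choices are,
$$
|\Omega\triangle\Omega^{(K)}|\le4\cdot2^{d(1-i_{K+1})}.
$$
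Choose $i_{K+1}$ so large that this forces $\Omega$ into that ball, and also so that
$$
2^{d(1-i_{K+1})}\,\Phi\Big(1+\max_{a\in P_{K+1}}|a|\Big)\le2^{-K}.
$$

The resulting set belongs to no $\mathcal R_K$, and $\int_\Omega\Phi(|y|)\,dy<\infty$. It contains the bounded $(k-2)$-tile $\bigcup_i(S_i+F)$. Each lattice point occurs only finitely often among the $a_i$ and $b_i$. So, after adding the null set $F$, the set $\Omega$ is a locally finite union of half-open cubes.

**Proof of (b).** Consider the $k$-tiles for which all the maps $y_j(x)-x$ are constant on the half-open dyadic cubes of some generation. They are dense in the space of $k$-tiles.

Given such a tile, redefine it over a small dyadic cube $[0,2^{-n})^d$ as in (13), cycling forever through the pairs of $P_K$. The new tile satisfies the hypotheses of Proposition 7, so it lies outside $\mathcal R_K$. It tends to the given tile as $n\to\infty$. Hence each closed set $\mathcal R_K$ is nowhere dense, and $\bigcup_K\mathcal R_K$ is meagre. ∎
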